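# Leray's Theorem for Cohesive Sheaves on Complex Banach Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal S$ be a separated cohesive sheaf over a locally Stein manifold $M$, and $\mathfrak U$ a Stein cover. We give a short proof of Lempert's theorem that $H^q(\mathfrak U,\mathcal S)\to\check H^q(M,\mathcal S)$ is an isomorphism of topological vector spaces, when cocycles carry the direct limit topology used in his proof. We also show that this topology can differ from the subspace topology named in his statement, and that with the latter the theorem is false.

## 1. Introduction

Cartan's Theorems A and B were extended to cohesive sheaves over Banach manifolds by Lempert and Patyi [LP, P]. Consequently the cohomology of a cohesive sheaf $\mathcal S\to M$ can be computed from any Stein cover $\mathfrak U$. In [L1] Lempert topologized the groups involved. His main result, [L1, Theorem 4.5], asserts that for separated $\mathcal S$ the canonical map
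$$H^q(\mathfrak U,\mathcal S)\to\check H^q(M,\mathcal S)\tag{1.1}$$
is an isomorphism of topological vector spaces. The purpose of this paper is to simplify the proof. In doing so we must also correct the statement.

The space of cochains of a Stein cover $\mathfrak V$ is a direct limit of Banach spaces $C^q(w,\mathcal S)$, indexed by weights $w$. Section 2 of [L1] gives the cocycles the subspace topology, as does the sequel [L2]. The argument in section 5 of [L1] uses instead the direct limit of the spaces $Z^q(w,\mathcal S)=C^q(w,\mathcal S)\cap Z^q(\mathfrak V,\mathcal S)$. It passes from one to the other by stating, without proof, that
$$Z^q(\mathfrak V,\mathcal S)=\varinjlim_w Z^q(w,\mathcal S)\quad\text{as locally convex spaces.}\tag{1.2}$$
But locally convex direct limits need not commute with passage to closed subspaces (see [Pa] for the general theory), and (1.2) turns out to be false in general.

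Our main result, Theorem 3.2, says that (1.1) is a topological isomorphism when cocycles are topologized by the right hand side of (1.2). The hypotheses on $M,\mathcal S,\mathfrak U,q$ are exactly those of [L1]. The statement for the subspace topology follows whenever (1.2) holds, and in particular over second countable finite dimensional manifolds. **We do not prove the statement for the subspace topology in general, because it is false.** Theorem 5.1 gives a counterexample in every degree. We do not decide whether it holds for Banach bundles over infinite dimensional manifolds, the case used in [L2].

The proof in [L1] has two parts. One studies the Čech differential on a Stein manifold by means of a tautological cocycle with values in $\mathbf{Hom}(\mathcal O^E,\mathcal S)$. The other passes to general manifolds by redoing the proof of Leray's theorem for topological groups, with quasi-open maps, double complexes and a continuous homotopy. We keep the tautological cocycle, which is Lempert's idea. Our observation is that the ordinary Leray theorem, applied to $\mathbf{Hom}(\mathcal O^E,\mathcal S)$, moves this cocycle directly from one cover to another. This removes the whole second part, as well as the intermediate openness theorem.

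Sections 2 and 3 contain definitions and statements, section 4 the proof, and section 5 the counterexample, on which the proof does not depend. For sheaf theory and holomorphic functions on Banach spaces we refer to [G, M].

## 2. Cohesive sheaves and Stein covers

Manifolds are Hausdorff and modeled on complex Banach spaces. A manifold is *Stein* if each component is biholomorphic to a closed direct submanifold of a pseudoconvex open set in a Banach space with a Schauder basis. It is *locally Stein* if it has a *Stein cover*, that is, a cover by Stein open sets. The intersection of two Stein open sets is Stein, since it embeds as a graph in the product of the ambient pseudoconvex sets. Intersecting with small balls shows that Stein covers of a locally Stein manifold are cofinal among open covers.

For Banach spaces $E,F$ we write $\mathrm{Hom}(E,F)$ for the space of bounded operators, and $\mathcal O^F$ for the sheaf of $F$-valued holomorphic germs. A locally bounded map into a Banach space is holomorphic if its compositions with a norming family of functionals are. Thus a locally bounded map $h$ into $\mathrm{Hom}(E,F)$ is holomorphic if $he$ is for each $e\in E$, and a locally bounded map into an $\ell^\infty$ space is holomorphic if its coordinates are.

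An *analytic sheaf* in the sense of [LP] is an $\mathcal O$-module $\mathcal S$ together with a submodule
$$\mathcal S^E=\mathbf{Hom}(\mathcal O^E,\mathcal S)\subset\mathbf{Hom}_{\mathcal O}(\mathcal O^E,\mathcal S)$$
for each Banach space $E$. Sections of $\mathcal S^E$ are called analytic homomorphisms. One requires that $\varphi h\in\mathcal S^E$ for germs $\varphi\in\mathcal S^F$ and $h\in\mathcal O^{\mathrm{Hom}(E,F)}$, and that $\mathcal S^{\mathbb C}=\mathcal S$. For $\mathcal S=\mathcal O^F$ one takes $\mathcal S^E=\mathcal O^{\mathrm{Hom}(E,F)}$.

The sheaf $\mathcal S$ is *cohesive* if over some coordinate neighborhood of each point it has a complete resolution. This means a sequence of analytic homomorphisms $\dots\to\mathcal O^{F_2}\to\mathcal O^{F_1}\to\mathcal S\to0$ such that
$$\dots\to\mathcal O^{\mathrm{Hom}(E,F_2)}(U)\to\mathcal O^{\mathrm{Hom}(E,F_1)}(U)\to\Gamma(U,\mathcal S^E)\to0$$
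is exact for every $E$ and every pseudoconvex $U$ in that neighborhood.

The one deep result we use, as does [L1], is the following form of Theorems A and B.

**Theorem 2.1** (Lempert–Patyi). *Let $\mathcal S$ be a cohesive sheaf over a Stein manifold $N$.*

*(a) There are a Banach space $F$ and $\varphi\in\Gamma(N,\mathcal S^F)$ such that, for every Banach space $E$, each element of $\Gamma(N,\mathcal S^E)$ is of the form $\varphi h$ with $h\colon N\to\mathrm{Hom}(E,F)$ holomorphic.*

*(b) $H^q(N,\mathcal S^E)=0$ for every $E$ and $q\ge1$.*

For connected $N$ see [LP, 9.1 and sections 11–12]; the plurisubharmonic domination assumed there is proved in [P]. For general $N$ one works on each component and takes for $F$ the $\ell^\infty$ sum of the resulting spaces. We call $\varphi$ as in (a) a *generator*. The complete epimorphisms used in [L1] are generators.

Leray's theorem [G, II.5.4] says that, on any topological space, an open cover computes the cohomology of a sheaf that is acyclic on the finite intersections of its members. The isomorphism is compatible with refinement. Since Stein covers are cofinal, (b) gives a purely algebraic consequence.

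**Corollary 2.2.** *If $\mathcal S$ is cohesive over a locally Stein manifold $M$ and $\mathfrak U$ is a Stein cover, then $H^q(\mathfrak U,\mathcal S^E)\to\check H^q(M,\mathcal S^E)$ is bijective for every $E$ and $q\ge0$.*

## 3. Two topologies on analytic cohomology groups

Given a countable open cover of a manifold $N$, the functions in $\mathcal O^F(N)$ that are bounded on each member form a Fréchet space. The locally convex direct limit of these spaces is $\mathcal O^F(N)$ with the topology $\tau_\delta$ of Coeuré and Nachbin [C, N].

A *weight* is a locally bounded function $w\colon N\to(0,\infty)$. It defines a Banach space $\mathcal O^F(w)$, whose unit ball is $\{f\in\mathcal O^F(N):\|f\|\le w\}$. A family of holomorphic functions is bounded in one of the above Fréchet spaces if and only if it is majorized by a weight. (Given $w$, use the cover by the interiors of the sets $\{w<i\}$, $i\in\mathbb N$.) A seminorm on a Fréchet space is continuous precisely when it is bounded on bounded sets. Hence a seminorm on $\mathcal O^F(N)$ is $\tau_\delta$-continuous if and only if it is bounded on the unit ball of every $\mathcal O^F(w)$. In particular $\tau_\delta$ is finer than the compact-open topology.

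**Definition 3.1** ([L1, Definition 4.1]). An analytic sheaf $\mathcal S\to M$ is *separated* if for every open $U\subset M$, Banach space $E$ and $\psi\in\Gamma(U,\mathcal S^E)$:

(i) the kernel of $\psi\colon\mathcal O^E(U)\to\Gamma(U,\mathcal S)$ is $\tau_\delta$-closed;

(ii) if this kernel contains the constant functions, then $\psi=0$.

Let $\mathcal S$ be cohesive over a Stein manifold $N$. A generator $\varphi$ maps $\mathcal O^F(N)$ onto $\Gamma(N,\mathcal S)$, and the latter is given the quotient topology. Call a subset of $\Gamma(N,\mathcal S)$ *dominated* if for some weight $w$ it is contained in
$$\{\varphi f: f\in\mathcal O^F(N),\ \|f\|\le w\}.$$
A seminorm on $\Gamma(N,\mathcal S)$ is then continuous if and only if it is bounded on dominated sets. By Theorem 2.1a, dominated sets do not depend on the generator, and they are preserved by pull back along local biholomorphisms of Stein manifolds. Such pull backs are therefore continuous.

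Now let $M$ be locally Stein and $\mathfrak U=\{U_i\}_{i\in I}$ a Stein cover. For $s=(i_0,\dots,i_q)$ put $U_s=U_{i_0}\cap\dots\cap U_{i_q}$. The disjoint union $\mathfrak U_q=\coprod_sU_s$ is Stein. Denoting the pull back of $\mathcal S$ to it again by $\mathcal S$, we have
$$C^q(\mathfrak U,\mathcal S)=\Gamma(\mathfrak U_q,\mathcal S).$$
This defines the topology and the dominated subsets of $C^q(\mathfrak U,\mathcal S)$. On the cocycles $Z^q(\mathfrak U,\mathcal S)$ there are two locally convex topologies:

- the *subspace topology*, inherited from $C^q(\mathfrak U,\mathcal S)$;
- the *limit topology*, in which a seminorm is continuous if and only if it is bounded on dominated sets of cocycles.

These are the left and the right hand side of (1.2), where $C^q(w,\mathcal S)=\varphi\,\mathcal O^F(w)$ has the quotient norm. The second is finer than the first.

Either choice induces a quotient topology on $H^q(\mathfrak U,\mathcal S)$, and then a locally convex direct limit topology on $\check H^q(M,\mathcal S)=\varinjlim H^q(\mathfrak V,\mathcal S)$. We use the same two names for these. As refinement maps are continuous, the limit may be taken over any cofinal family of Stein covers. For the same reason it makes no difference that [L1] also admits non-Stein covers in the limit.

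**Theorem 3.2.** *Let $\mathcal S$ be a separated cohesive sheaf over a locally Stein manifold $M$, let $\mathfrak U$ be a Stein cover of $M$, and let $q\ge0$.*

*(a) The map (1.1) is an isomorphism of topological vector spaces for the limit topologies.*

*(b) It is also an isomorphism for the subspace topologies, provided (1.2) holds for a cofinal family of Stein covers $\mathfrak V$.*

*(c) The proviso in (b) is satisfied if $M$ is finite dimensional and second countable.*

## 4. The proof of Theorem 3.2

Write $[c]\in\check H^q(M,\mathcal S)$ for the class of a cocycle $c$.

**Lemma 4.1.** *In the situation of Theorem 3.2, let $\mathfrak V$ be any Stein cover and $B\subset Z^q(\mathfrak V,\mathcal S)$ a dominated set. Then there is a dominated $B'\subset Z^q(\mathfrak U,\mathcal S)$ with $[B]\subset[B']$.*

*Proof.* Choose a generator $\varphi\in C^q(\mathfrak V,\mathcal S^F)$ over $\mathfrak V_q$ and a weight $w$ such that $B\subset\{\varphi e:\|e\|\le w\}$. Let
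$$E=\{e\in\mathcal O^F(w):\delta(\varphi e)=0\}.$$
If $t$ is a $(q+1)$-simplex with faces $t_0,\dots,t_{q+1}$, then $\delta(\varphi e)_t$ is the image of $(e_{t_k}|V_t)_k\in\mathcal O^{F^{q+2}}(V_t)$ under the analytic homomorphism $\sum_k(-1)^k\varphi_{t_k}\mathrm{pr}_k$. This tuple depends continuously on $e$. So by Definition 3.1(i), $E$ is closed in $\mathcal O^F(w)$, hence a Banach space.

Define $h\colon\mathfrak V_q\to\mathrm{Hom}(E,F)$ by $h(x)e=e(x)$. Since $\|h\|\le w$, this map is holomorphic. Put $\theta=\varphi h\in C^q(\mathfrak V,\mathcal S^E)$.

Evaluation on the constant function with value $e\in E$ is a sheaf homomorphism $\mathcal S^E\to\mathcal S$. It therefore commutes with $\delta$ and with refinement, and it sends $\theta$ to $\theta e=\varphi e$. Thus $(\delta\theta)e=0$ for all $e\in E$, and $\delta\theta=0$ by Definition 3.1(ii).

By Corollary 2.2 there is a $\theta'\in Z^q(\mathfrak U,\mathcal S^E)$ with the same class as $\theta$ in $\check H^q(M,\mathcal S^E)$. Evaluating, we obtain cocycles $\theta'e\in Z^q(\mathfrak U,\mathcal S)$ with
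$$[\theta'e]=[\varphi e],\qquad e\in E.$$
Hence $B'=\{\theta'e:\|e\|_E\le1\}$ satisfies $[B]\subset[B']$. Finally, if $\varphi'$ is a generator over $\mathfrak U_q$, then $\theta'=\varphi'h'$ with a holomorphic operator valued $h'$. So $B'$ is dominated, with weight $1+\|h'\|$. ∎

*Proof of Theorem 3.2.* The map (1.1) is bijective by Corollary 2.2 with $E=\mathbb C$, and it is continuous by definition. For a seminorm $p$ on $\check H^q(M,\mathcal S)$ let $p_{\mathfrak V}$ be its pull back to $Z^q(\mathfrak V,\mathcal S)$. We must show that if $p_{\mathfrak U}$ is continuous, then so is $p_{\mathfrak V}$ for a cofinal family of Stein covers $\mathfrak V$.

If $p_{\mathfrak U}$ is continuous in either topology, it is bounded on dominated sets. By Lemma 4.1 so is every $p_{\mathfrak V}$. Thus $p_{\mathfrak V}$ is continuous in the limit topology, which proves both (a) and (b).

In case (c) the countable Stein covers $\mathfrak V$ are cofinal. For these, a family in $\mathcal O^F(\mathfrak V_q)$ is majorized by a weight exactly when it is uniformly bounded on compact sets. So $\tau_\delta$ is the Fréchet topology of compact convergence, and $C^q(\mathfrak V,\mathcal S)$ is the quotient of a Fréchet space by a closed subspace. Null sequences in such a quotient lift to null sequences, so they are dominated. A seminorm on $Z^q(\mathfrak V,\mathcal S)$ that is continuous in the limit topology is therefore bounded on the null sequences of the subspace topology. The latter being metrizable, the seminorm is continuous for it. This proves (1.2) for these covers. ∎

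## 5. A counterexample

Here we show that the proviso in Theorem 3.2b cannot be dropped.

**Theorem 5.1.** *For every $q\ge0$ there are an open $M\subset c_0$, a separated cohesive sheaf $\mathcal S\to M$ and a finite Stein cover $\mathfrak U$ of $M$ such that (1.1) is not a homeomorphism for the subspace topologies.*

The powers of $z$ below, and the refinement by a small disc and the complement of its center, are adapted from the nonseparated example in [L1, section 6]. We achieve separation by adding the cokernel of multiplication by $x_m-a$, a construction familiar from the sheaf models of spectral theory [EP].

Write points of $c_0$ as $\xi=(y_0,\dots,y_q,z,x_1,x_2,\dots)$. Let $\Omega\subset c_0$ be the open unit ball and $D\subset\mathbb C$ the open unit disc. Fix a sequence $n_1,n_2,\dots$ of positive integers in which every positive integer occurs infinitely often. Let $F=\ell^\infty(\mathbb N)\oplus\ell^\infty(\mathbb N\times D)$, with the maximum norm. Define a bounded holomorphic map $A\colon\Omega\to\mathrm{Hom}(F,F)$ by $A(\xi)(u,v)=(f,g)$, where
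$$f_m=z^{n_m+1}u_m,\qquad g_{ma}=u_m+(x_m-a)v_{ma},\qquad m\in\mathbb N,\ a\in D.\tag{5.1}$$
For $U\subset\Omega$ open and $(f,g)\in\mathcal O^F(U)$, put $\tilde g_m(\xi)=g_{m,x_m}(\xi)$. That is, the index $a$ is set equal to the coordinate $x_m$ of $\xi$. Consider the condition
$$\tilde g_m\text{ is holomorphic and }f_m=z^{n_m+1}\tilde g_m,\quad\text{for every }m.\tag{5.2}$$
It is a local condition. Since $|\tilde g_m(\xi)|\le\|g(\xi)\|$, it defines a subspace of $\mathcal O^F(U)$ that is closed in the compact-open topology.

**Lemma 5.2.** *Let $U\subset\Omega$ be open.*

*(a) $A$ is injective on $\mathcal O^F(U)$, and its range consists of the pairs satisfying (5.2).*

*(b) If $\Psi\colon U\to\mathrm{Hom}(E,F)$ is holomorphic and $\Psi e$ satisfies (5.2) for each $e\in E$, then $\Psi=AP$ with a holomorphic $P\colon U\to\mathrm{Hom}(E,F)$.*

*Proof.* If $(f,g)=A(u,v)$, then setting $a=x_m$ in (5.1) gives
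$$u_m=\tilde g_m,\qquad\text{and so}\qquad v_{ma}=\frac{g_{ma}-\tilde g_m}{x_m-a}.\tag{5.3}$$
This proves injectivity and the necessity of (5.2).

Conversely, assume (5.2) and define $u_m,v_{ma}$ by (5.3). These functions are holomorphic, since the numerator vanishes on the hyperplane $x_m=a$. Suppose $U$ contains the ball $B(\xi,4r)$, so that $r<1$. In the complex line through $\xi$ in the direction of the $x_m$ axis, consider the circles of radius $r$ and $3r$ about $\xi$. On one of them $|x_m-a|\ge r$. The maximum principle therefore gives
$$\|(u,v)(\xi)\|\le\frac2r\sup_{B(\xi,4r)}\|g\|.\tag{5.4}$$
Thus $(u,v)$ is locally bounded, hence holomorphic, and $A(u,v)=(f,g)$.

For (b), let $P(\xi)e$ be the value at $\xi$ of the unique preimage of $\Psi e$. This is linear in $e$ and holomorphic in $\xi$. By (5.4), $\|P(\xi)\|$ is locally bounded, so $P$ is holomorphic. ∎

Let $\mathcal S=\mathcal O^F/A\mathcal O^F$, with projection $\varphi\colon\mathcal O^F\to\mathcal S$. It has the quotient analytic structure $\mathcal S^E=\varphi\,\mathcal O^{\mathrm{Hom}(E,F)}$ of [LP, 3.4].

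**Lemma 5.3.** *The sheaf $\mathcal S\to\Omega$ is cohesive and separated, and $\varphi$ is a generator over every pseudoconvex $U\subset\Omega$.*

*Proof.* By Lemma 5.2, for every $E$ the sequence of sheaves
$$0\to\mathcal O^{\mathrm{Hom}(E,F)}\xrightarrow{\ A\ }\mathcal O^{\mathrm{Hom}(E,F)}\xrightarrow{\ \varphi\ }\mathcal S^E\to0$$
is exact. It remains exact on sections over a pseudoconvex $U$, because $H^1(U,\mathcal O^{\mathrm{Hom}(E,F)})=0$ by Theorem 2.1b applied to $\mathcal O^F$. So $0\to\mathcal O^F\to\mathcal O^F\to\mathcal S\to0$ is a complete resolution, and $\varphi$ is a generator over $U$.

Next let $U$ be any open set and $\psi\in\Gamma(U,\mathcal S^E)$. Cover $U$ by open sets $W$ on which $\psi=\varphi\Psi_W$. A function $e\in\mathcal O^E(U)$ lies in the kernel of $\psi$ if and only if each $\Psi_W(e|W)$ satisfies (5.2). The kernel is thus closed in the compact-open topology, hence in $\tau_\delta$. If it contains the constants, then $\Psi_W=AP_W$ by Lemma 5.2b, and so $\psi=0$. ∎

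*Proof of Theorem 5.1.* For $j=0,\dots,q$ let $U_j=\{\xi\in\Omega:y_j\ne0\}$, and put
$$M=\bigcup_jU_j,\qquad\mathfrak U=\{U_0,\dots,U_q\},\qquad U=\bigcap_jU_j.$$
Let $\mathfrak V$ be the refinement consisting of the sets $U_j\cap\{|z|<1/4\}$ and $U_j\cap\{z\ne0\}$. The members of both covers are convex sets with hyperplanes removed, hence pseudoconvex.

With $Y=y_0\cdots y_q$ and $\varepsilon_m\in\ell^\infty(\mathbb N)$ the $m$-th unit vector, put
$$h_m=\frac{(2z)^{n_m}x_m}{Y},\qquad\sigma_m=\varphi(h_m\varepsilon_m,0)\in\Gamma(U,\mathcal S).$$
Let $\gamma_m\in C^q(\mathfrak U,\mathcal S)$ be the alternating cochain whose $(0,\dots,q)$ component is $\sigma_m$. It is a cocycle, since $\mathfrak U$ has only $q+1$ members. We shall show that the classes of the $\gamma_m$ stay away from $0$ in $H^q(\mathfrak U,\mathcal S)$, but accumulate at $0$ in $\check H^q(M,\mathcal S)$.

*The classes stay away from $0$ in $H^q(\mathfrak U,\mathcal S)$.* Let $T\subset U$ be the torus on which $|y_0|=\dots=|y_q|=|z|=1/2$ and all $x_k=0$. For $(f,g)\in\mathcal O^F(U)$ set
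$$p(f,g)=\sup_k\frac{2^{-n_k}}{(2\pi)^{q+2}}\left|\int_T\frac{\partial f_k}{\partial x_k}\,\frac{dy_0\cdots dy_q\,dz}{z^{n_k+1}}\right|\le\sup_k\max_T\left|\frac{\partial f_k}{\partial x_k}\right|.$$
Any weight is bounded within some fixed distance of the compact set $T$. By Cauchy's estimate, $p$ is therefore a $\tau_\delta$-continuous seminorm. It vanishes on the range of $A$, as one sees by integrating first in $z$. So it descends to a continuous seminorm on $\Gamma(U,\mathcal S)$, and $p(\sigma_m)=1$.

If $q\ge1$, the $(0,\dots,q)$ component of a coboundary is a sum of sections each of which extends to some $\bigcap_{l\ne j}U_l$. Such a section lifts to a holomorphic $F$-valued function on that set, whose integral in $y_j$ vanishes. Hence, for every $q\ge0$, the formula $\gamma\mapsto p(\gamma_{0\dots q})$ defines a seminorm on $H^q(\mathfrak U,\mathcal S)$. It is continuous in the subspace topology and equals $1$ on the class of every $\gamma_m$.

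*The classes accumulate at $0$ in $\check H^q(M,\mathcal S)$.* Let $Q$ be a seminorm on $\check H^q(M,\mathcal S)$, continuous in the subspace topology. Its pull back to $Z^q(\mathfrak V,\mathcal S)$ is then majorized by a continuous seminorm on all of $C^q(\mathfrak V,\mathcal S)$.

Each of the finitely many components of $\gamma_m|\mathfrak V$ is either $0$ or a restriction of $\pm\sigma_m$ to a Stein subset of one of
$$W'=U\cap\{|z|<1/4\},\qquad W''=U\cap\{z\ne0\}.$$
Restrictions are continuous, and so are the inclusions of the factors $\Gamma(V_t,\mathcal S)$ in $C^q(\mathfrak V,\mathcal S)$. So there are continuous seminorms $p'$ on $\Gamma(W',\mathcal S)$ and $p''$ on $\Gamma(W'',\mathcal S)$ such that for all $m$
$$Q([\gamma_m])\le p'(\sigma_m|W')+p''(\sigma_m|W'').\tag{5.5}$$
On $W'$ we have $|h_m|\le2^{-n_m}/|Y|$, and $1/|Y|$ is a weight. Hence $p'(\sigma_m|W')\le C2^{-n_m}$, with $C$ independent of $m$.

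On $W''$ we use a different lift of $\sigma_m$. Given $m$ and $0<\eta<1$, define holomorphic maps $g',g''\colon W''\to\ell^\infty(\mathbb N\times D)$ by
$$g'_{ma}=\frac{2^{n_m}}{zY}\,a\quad\text{if }|a|\le\eta,\qquad\quad g''_{ma}=\frac{2^{n_m}}{zY}\,a\Big(\frac{x_m}{a}\Big)^m\quad\text{if }|a|>\eta,$$
all other coordinates being $0$. For $g=g'+g''$ we find $\tilde g_m=2^{n_m}x_m/(zY)$, and $\tilde g_k=0$ for $k\ne m$. So $(h_m\varepsilon_m,g)$ satisfies (5.2), which means that
$$\sigma_m|W''=-\varphi(0,g')-\varphi(0,g'').$$

The function $w_\eta(\xi)=1+\sup_k(2|x_k|/\eta)^k$ is a weight. Indeed, on the ball of radius $\eta/4$ about any point of $c_0$, all but finitely many terms in the supremum are at most $1$, and the remaining terms are bounded. Moreover
$$\|g'\|\le2^{n_m}\eta\,\frac1{|zY|},\qquad\|g''\|\le2^{n_m-m}\,\frac{w_\eta}{|zY|}.$$
Both $1/|zY|$ and $w_\eta/|zY|$ are weights on $W''$ that do not depend on $m$. So (5.5) gives
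$$Q([\gamma_m])\le C2^{-n_m}+C\,2^{n_m}\eta+C_\eta2^{n_m-m},$$
where $C$ depends on neither $m$ nor $\eta$, and $C_\eta$ does not depend on $m$. Choose first $n$ large, then $\eta$ small, and finally $m$ large with $n_m=n$. This makes the right hand side as small as we please.

Thus $\inf_mQ([\gamma_m])=0$ for every continuous seminorm $Q$, and the inverse of (1.1) is discontinuous. ∎

In this example the seminorm that $p$ induces on $Z^q(\mathfrak V,\mathcal S)$, through the bijection (1.1), is continuous in the limit topology by Theorem 3.2a. By the last estimate it is not continuous in the subspace topology. So (1.2) fails for the finite cover $\mathfrak V$. When $q=0$, the manifold $M$ is Stein and $\Gamma(M,\mathcal S)\to Z^0(\mathfrak V,\mathcal S)$ is not open for the subspace topology. Hence [L1, Theorem 4.6] needs the same correction as [L1, Theorem 4.5].
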